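\documentclass[a4paper,12pt,oneside,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\newtheorem*{rk}{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\R}{\mathbb R}
\newcommand{\G}{\mathcal G}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Extremal Gibbs states on trees without contours]
{Extremal inhomogeneous Gibbs states on trees:\\ a proof without contours}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of a theorem of Coquille, K\"ulske and Le Ny on $p$-SOS
models and ferromagnetic finite-spin models on regular trees: at low
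temperature, each configuration with sparse broken bonds and bounded increments
has its own extremal Gibbs measure. The hypotheses, including the explicit
thresholds on the degree, are unchanged.

After an elementary energy bound, the proof rests on one inequality for the
values of a signed measure on cylinder sets. For a finite-volume Gibbs measure
it gives concentration, and hence existence. For the difference of two Gibbs
measures it gives convergence and extremality. We need no contour counting,
cluster expansion, cutsets or correlation estimates.
\end{abstract}

\maketitle

{\small\tableofcontents}

\section{Introduction}

At low temperature a ferromagnet on a regular tree has many more pure states than
homogeneous ones. For the Ising model, Bleher and Ganikhodjaev \cite{BG} found
uncountably many extremal interface states, and Rozikov and Rakhmatullaev
\cite{RR} later introduced weakly periodic states. In 2012, Gandolfo, Ruiz and
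Shlosman \cite{GRS} attached an extremal state to every Ising configuration with
few enough broken bonds at each vertex. They bound the energy and the number of
contours, and then appeal to cluster expansions.

Coquille, K\"ulske and Le Ny \cite{CKL} extended this result to $\Z$-valued
$p$-SOS models, to finite-spin models without symmetry, and to weak local
disorder. Homogeneous localised states of gradient models had been constructed
earlier from boundary laws \cite{HK}. Inhomogeneous pure states also appear in
the extremal decomposition of the free state and its relatives, see
\cite{GMRS,CKL2,KS,JL}.

The proof in \cite{CKL} begins with a lower bound on excess energies. It then
rewrites the model as a gas of labelled contours, counts their supports, and
applies the cluster expansion theorem of \cite{BZ}, after truncating the heights.
The infinite-volume limit is obtained from Fourier transforms and a Peierls
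bound. Extremality takes three further steps: the existence of cutsets,
decorrelation of events of polymer type, and an approximation of general events
by means of three nested cutsets.

Our purpose is to replace everything after the energy bound by one elementary
inequality, Lemma~\ref{lem:main}. We define a weighted supremum $N(\lambda)$ of
the values of a signed measure $\lambda$ on cylinder sets. If $\lambda$ satisfies
a simple consequence of the DLR equations, we show that
\[
 N(\lambda)<\infty\quad\Longrightarrow\quad N(\lambda)\le|\lambda(\Omega)|.
\]
This is used twice.
\begin{itemize}
\item A finite-volume Gibbs measure has mass $1$. So $N\le1$ uniformly in the
volume, which contains the concentration estimate and yields a limit $\mu$.
\item If $\nu$ is a convex component of $\mu$, then $\mu-\nu$ has finite $N$ and
mass $0$. So $\nu=\mu$, which is extremality.
\end{itemize}
The two classes of models are treated together. Beyond basic measure theory, the
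only external fact we use is that a tight sequence of probability measures has a
weakly convergent subsequence.

The theorems, the notion of stability and the computation behind
Lemma~\ref{lem:energy} are due to \cite{CKL}. We give that computation in full,
in a form which covers both classes. Contracting a system of linear equations for
correlation functions in a weighted supremum norm is the classical
Kirkwood--Salsburg method \cite[Section~4.2]{Rue}; see \cite{Jan} for its use in
proving uniqueness of Gibbs measures. It was applied to contours by Minlos and
Sinai \cite{MS} and to polymers by Gruber and Kunz \cite{GK}, see also
\cite{BFP}. Our factor $a^{|S|}$ and the last case in the proof of
Lemma~\ref{lem:main} follow the Gruber--Kunz scheme. What we add is a weight on
\emph{all} cylinder sets for which it suffices to reveal one spin at a time. No
sum over contours then arises, and the Peierls-type bound and extremality become
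two instances of the same inequality.

Section~\ref{sec:results} states the results and Section~\ref{sec:energy} proves
the energy bound. Section~\ref{sec:states} contains the inequality and the proofs
of the theorems. Section~\ref{sec:disorder} recovers the results of \cite{CKL} on
local disorder.

\section{Definitions and main results}\label{sec:results}

Let $(V,E)$ be the tree in which every vertex has $d+1$ neighbours, $d\ge2$. We
write $v\sim w$ for neighbours. For $K\subset V$, let $\partial K$ be the set of
vertices outside $K$ with a neighbour in $K$, and put
$\overline K=K\cup\partial K$. The spins $\sigma_v$ take values in the group
$\Omega_0=\Z$ or $\Omega_0=\Z_q$, $q\ge2$. The space $\Omega=\Omega_0^V$ carries
the product of the discrete topologies and its Borel $\sigma$-algebra.

The formal Hamiltonian is
$H(\omega)=\sum_{\{v,w\}\in E}\Phi(\omega_v,\omega_w)$. If $\Phi$ is not
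symmetric, fix any order on the endpoints of each edge. For finite
$\Lambda\subset V$, let $\gamma_\Lambda(\cdot\mid\tau)$ be the probability measure
on configurations $\omega$ equal to $\tau$ outside $\Lambda$ with weights
proportional to
\[
 \exp\Bigl(-\beta\sum_{\{v,w\}\in E:\ \{v,w\}\cap\Lambda\ne\emptyset}
 \Phi(\omega_v,\omega_w)\Bigr).
\]
These kernels satisfy $\gamma_\Lambda\gamma_\Delta=\gamma_\Lambda$ for
$\Delta\subset\Lambda$, and the law of $\sigma_\Lambda$ under
$\gamma_\Lambda(\cdot\mid\tau)$ depends only on $\tau_{\partial\Lambda}$. A
probability measure $\mu$ is a \emph{Gibbs measure} if it satisfies the DLR
equations $\mu\gamma_\Lambda=\mu$ for all finite $\Lambda$. It is \emph{extremal}
if it is an extreme point of the convex set of all Gibbs measures \cite{Geo}.

An edge $\{v,w\}$ is \emph{broken} in a configuration $\omega^0$ if
$\omega^0_v\ne\omega^0_w$.

\subsection{\texorpdfstring{$p$}{p}-SOS models}

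Here $\Omega_0=\Z$ and $\Phi(x,y)=|x-y|^p$ with $p>0$. Put
$\kappa=\min\{1,2^{1-p}\}$. For $d_{\max},M\in\N_0$, let $\G^0$ consist of the
configurations $\omega^0$ with at most $d_{\max}$ broken edges at each vertex and
with $|\omega^0_v-\omega^0_w|\le M$ for all $v\sim w$.

\begin{thm}[{\cite[Theorem 1]{CKL}}]\label{thm:sos}
Let $d$ be so large that
\begin{equation}\label{eq:csos}
 c:=\kappa^2d-1-(1+\kappa)\,d_{\max}M^p>0 .
\end{equation}
There is $\beta_0=\beta_0(d,p,d_{\max},M)<\infty$ such that, for all
$\beta\ge\beta_0$ and $\omega^0\in\G^0$, the weak limit
$\mu^{\omega^0}_\beta=\lim_{\Lambda\uparrow V}\gamma_\Lambda(\cdot\mid\omega^0)$
exists and is a Gibbs measure. Moreover:
\begin{enumerate}
\item the map $\omega^0\mapsto\mu^{\omega^0}_\beta$ is injective;
\item each $\mu^{\omega^0}_\beta$ is extremal;
\item $\mu^{\omega^0}_\beta(\sigma_v-\omega^0_v=j)\le3e^{-c\beta|j|^p}$ for all
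$v\in V$ and $j\in\Z$.
\end{enumerate}
\end{thm}

Condition \eqref{eq:csos} is exactly $d\ge d(p,M,d_{\max})$, for the minimal
degree computed in the proof of \cite[Corollary 1]{CKL}.

\subsection{Finite-spin ferromagnetic models}

Here $\Omega_0=\Z_q$, and $\Phi\ge0$ is any function vanishing on the diagonal.
Put $u=\min_{x\ne y}\Phi(x,y)$ and $U=\max_{x,y}\Phi(x,y)$. The Potts model is the
case $u=U=1$. Let $\G^0_q$ consist of the configurations with at most $d_{\max}$
broken edges at each vertex.

\begin{thm}[{\cite[Theorem 2]{CKL}}]\label{thm:finite}
Suppose that
\begin{equation}\label{eq:cfinite}
 c:=(d-1)u-(U+u)\,d_{\max}>0 ,
\end{equation}
and let $\beta\ge\beta_0:=c^{-1}\log\bigl(6(d+2)(q-1)\bigr)$. Then the conclusions
of Theorem~\ref{thm:sos} hold for $\omega^0\in\G^0_q$, with {\rm(3)} replaced by
\[
 \mu^{\omega^0}_\beta(\sigma_v=\omega^0_v)\ge1-3(q-1)e^{-c\beta}
 \qquad\text{for all }v\in V.
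\]
\end{thm}

\section{Excess energy above sparse configurations}\label{sec:energy}

For the $p$-SOS model set $\ell(x)=|x|^p$ and $u=U=1$. For a finite-spin model set
$\ell(x)=\one_{x\ne0}$ and $\kappa=1$. In both cases $\ell$ is even, $\ell(0)=0$,
$\ell(x)\ge1$ for $x\ne0$, and
\begin{equation}\label{eq:ell}
 u\,\ell(x-y)\le\Phi(x,y)\le U\ell(x-y),\qquad
 \ell(x+y)\ge\kappa\,\ell(x)-\ell(y).
\end{equation}
The last inequality is the triangle inequality when $\kappa=1$, and follows from
convexity when $p>1$.

Throughout, $k\in\Omega$ denotes a configuration whose support
$K=\{v:k_v\ne0\}$ is finite, and $\|k\|=\sum_v\ell(k_v)$. The set $K$ need not be
connected.

\begin{defn}
Let $c>0$. A configuration $\omega^0$ is \emph{$c$-stable} if
\[
 H(\omega^0+k)-H(\omega^0)\ge c\,\|k\|\qquad\text{for all finitely supported }k,
\]
where the difference is summed over the edges meeting $K$.
\end{defn}

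\begin{lemma}\label{lem:energy}
Suppose that $\sum_{w:\,w\sim v}\ell(\omega^0_v-\omega^0_w)\le B$ for all $v$, and
that
\[
 c:=u(\kappa^2d-1)-(U+\kappa u)B>0 .
\]
Then $\omega^0$ is $c$-stable.
\end{lemma}

\begin{proof}
Given $k$, root the tree at a vertex outside $K$. Let $w$ be a child of $v$ and
put $t=\omega^0_v-\omega^0_w$. By \eqref{eq:ell}, with its last inequality used
twice, the energy of the edge $\{v,w\}$ increases by at least
\[
 u\,\ell(k_v+t-k_w)-U\ell(t)\ \ge\
 u\kappa^2\ell(k_v)-u\,\ell(k_w)-(U+\kappa u)\,\ell(t).
\]
Sum over the edges meeting $K$. Each vertex of $K$ occurs $d$ times as a parent
and once as a child, so the first two terms on the right add up to
$u(\kappa^2d-1)\|k\|$. The numbers $\ell(t)$ add up to at most $B|K|\le B\|k\|$.
\end{proof}

\section{Low-temperature states}\label{sec:states}

Both theorems will follow from Lemma~\ref{lem:energy} and the next statement.

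\begin{prop}\label{prop:main}
Let $\omega^0$ be $c$-stable, and let $\beta$ be so large that
\begin{equation}\label{eq:eps}
 \eps:=\sum_{j\in\Omega_0\setminus\{0\}}e^{-c\beta\ell(j)}\le\frac1{6(d+2)} .
\end{equation}
Then $\mu_\Lambda:=\gamma_\Lambda(\cdot\mid\omega^0)$ converges weakly, as
$\Lambda\uparrow V$, to an extremal Gibbs measure $\mu$, and
$\mu(\sigma_v-\omega^0_v=j)\le3e^{-c\beta\ell(j)}$ for all $v$ and $j$.
\end{prop}

\subsection{An inequality for signed measures}

Assume the hypotheses of the proposition and write $s=\sigma-\omega^0$. Stability
enters only through the bound
\begin{equation}\label{eq:atom}
 \mu_\Lambda(s=k)\le\frac{\mu_\Lambda(s=k)}{\mu_\Lambda(s=0)}\le e^{-c\beta\|k\|}.
\end{equation}
For $k$ with finite support $K$, and a finite set $S$ disjoint from $K$, let
\[
 [k,S]=\{s=k\text{ on }K,\ \ s=0\text{ on }S\}.
\]
Every event prescribing the values of finitely many spins has this form, and
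$[0,\emptyset]=\Omega$. We call these events cylinders. Set
\[
 a=1+\frac1{2d+4},\qquad
 W(k,S)=a^{\,|S|+2|\overline K\setminus S|}\;e^{-c\beta\|k\|},
\]
and note that $a^{2d+4}<3$. For a finite signed measure $\lambda$ on $\Omega$,
define
\[
 N(\lambda)=\sup_{k,S}\frac{|\lambda[k,S]|}{W(k,S)}\in[0,\infty].
\]
A neighbour of $K$ contributes $a^2$ to the weight while its spin is unknown, and
only $a$ once it is known to agree with $\omega^0$. Thus we gain a factor $a^{-1}$
by adding such a vertex to $S$. When $K$ is empty, we gain the same factor by
removing a vertex from $S$.

\begin{lemma}\label{lem:main}
Let $\lambda$ be one of the measures $\mu_\Lambda$, or the difference of two Gibbs
measures. If $N(\lambda)<\infty$, then $N(\lambda)\le|\lambda(\Omega)|$.
\end{lemma}

\begin{proof}
Write $N=N(\lambda)$ and $\theta=a^{-1}+a^{2d+3}\eps$. By \eqref{eq:eps} we have
$\theta<(1+3\eps)/a\le1$. We claim that
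\begin{equation}\label{eq:claim}
 |\lambda[k,S]|\le\theta N\,W(k,S)\qquad\text{whenever }(k,S)\ne(0,\emptyset).
\end{equation}
Since $W(0,\emptyset)=1$, this gives $N\le\max\{|\lambda(\Omega)|,\theta N\}$, and
the lemma follows because $N$ is finite. To prove \eqref{eq:claim}, let $j_w$
denote the configuration equal to $j$ at $w$ and to $0$ elsewhere.

\smallskip
\emph{Case 1: there is a vertex $w\in\partial K\setminus S$.} Split according to
the value of $s_w$:
\[
 \lambda[k,S]=\lambda[k,S\cup\{w\}]+\sum_{j\ne0}\lambda[k+j_w,S].
\]
Adding $w$ to $S$ multiplies the weight by $a^{-1}$. Adding $w$ to $K$ adds at
most $d$ vertices to $\overline K$, so
$W(k+j_w,S)\le a^{2d}e^{-c\beta\ell(j)}W(k,S)$. Hence
\[
 |\lambda[k,S]|\le(a^{-1}+a^{2d}\eps)\,N\,W(k,S)\le\theta N\,W(k,S).
\]

\smallskip
\emph{Case 2: $K\ne\emptyset$ and $\partial K\subset S$.} If $\lambda=\mu_\Lambda$
and $K\not\subset\Lambda$, then $\lambda[k,S]=0$. Otherwise
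$\lambda\gamma_K=\lambda$. The event $[0,S]$ depends only on spins outside $K$ and
forces $\sigma=\omega^0$ on $\partial K$, so
\[
 \lambda[k,S]=\mu_K(s=k)\,\lambda[0,S].
\]
Using \eqref{eq:atom} and $\overline K\setminus S=K$, we get
\[
 |\lambda[k,S]|\le e^{-c\beta\|k\|}N a^{|S|}=a^{-2|K|}N\,W(k,S)\le\theta N\,W(k,S).
\]

\smallskip
\emph{Case 3: $K=\emptyset$ and $S\ne\emptyset$.} Choose $w\in S$ and put
$S'=S\setminus\{w\}$. Splitting $[0,S']$ according to the value of $s_w$ gives
\[
 \lambda[0,S]=\lambda[0,S']-\sum_{j\ne0}\lambda[j_w,S'].
\]
Since $\overline{\{w\}}$ has $d+2$ elements,
\[
 |\lambda[0,S]|\le Na^{|S|-1}\bigl(1+a^{2d+4}\eps\bigr)=\theta N\,W(0,S).\qedhere
\]
\end{proof}

\subsection{Existence and extremality: Proof of Proposition \ref{prop:main}}
\leavevmode

\smallskip\noindent
\textbf{Concentration.} Summing \eqref{eq:atom} over the spins in $\Lambda$ that
are not prescribed by $[k,S]$ gives
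\[
 \mu_\Lambda[k,S]\le(1+\eps)^{|\Lambda|}e^{-c\beta\|k\|}
 \le(1+\eps)^{|\Lambda|}\,W(k,S).
\]
So $N(\mu_\Lambda)$ is finite, and Lemma~\ref{lem:main} improves this to
$N(\mu_\Lambda)\le1$. In particular, for $j\ne0$,
\begin{equation}\label{eq:conc}
 \mu_\Lambda(s_v=j)\le W(j_v,\emptyset)=a^{2d+4}e^{-c\beta\ell(j)}
 \le3e^{-c\beta\ell(j)} .
\end{equation}
The bound $3e^{-c\beta\ell(j)}$ holds trivially for $j=0$.

\smallskip\noindent
\textbf{Existence.} By \eqref{eq:conc} the laws of each spin are tight, so the
family $(\mu_\Lambda)$ is tight on the countable product $\Omega$. Let $\mu$ be a
weak limit along some sequence $\Lambda_n\uparrow V$. Bounded functions of finitely
many spins are continuous. Hence $N(\mu)\le1$ and $\mu$ satisfies
\eqref{eq:conc}. For a cylinder $A$ and a finite set $\Delta$, the function
$\gamma_\Delta(A\mid\cdot)$ is also of this kind. The identity
$\mu_{\Lambda_n}\gamma_\Delta(A)=\mu_{\Lambda_n}(A)$, valid once
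$\Delta\subset\Lambda_n$, therefore passes to the limit, and $\mu$ is a Gibbs
measure.

\smallskip\noindent
\textbf{Convergence and extremality.} Let $\nu$ be any Gibbs measure with
$N(\nu)<\infty$. Then $N(\mu-\nu)<\infty$ and $(\mu-\nu)(\Omega)=0$. By
Lemma~\ref{lem:main}, $\mu$ and $\nu$ agree on all cylinders. Thus
\begin{equation}\label{eq:unique}
 \mu\text{ is the only Gibbs measure for which }N\text{ is finite.}
\end{equation}
In particular all subsequential limits above coincide, so $\mu_\Lambda\to\mu$.
Finally, suppose that $\mu=t\nu+(1-t)\nu'$ with Gibbs measures $\nu,\nu'$ and
$0<t<1$. Then $\nu\le\mu/t$, so $N(\nu)\le1/t$, and \eqref{eq:unique} gives
$\nu=\mu$. Hence $\mu$ is extremal. \qed

\subsection{Proof of Theorems \ref{thm:sos} and \ref{thm:finite}}

Apply Lemma~\ref{lem:energy} with $B=d_{\max}M^p$ for the $p$-SOS model, and with
$B=d_{\max}$ for a finite-spin model. Every $\omega^0$ in $\G^0$, respectively
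$\G^0_q$, is then $c$-stable with the constant \eqref{eq:csos}, respectively
\eqref{eq:cfinite}.

In the first case $\eps=2\sum_{j\ge1}e^{-c\beta j^p}$ decreases to $0$ as
$\beta\to\infty$. In the second case $\eps=(q-1)e^{-c\beta}$. So \eqref{eq:eps}
holds for all $\beta\ge\beta_0$, with $\beta_0$ as stated and independent of
$\omega^0$. Proposition~\ref{prop:main} gives convergence, the Gibbs property,
extremality and concentration. It also gives
\[
 \mu^{\omega^0}_\beta(\sigma_v=\omega^0_v)\ge1-3\eps>\tfrac12
 \qquad\text{for all }v\in V.
\]
Thus $\omega^0_v$ is the unique most likely value of $\sigma_v$. The measure
determines $\omega^0$, which proves injectivity. \qed

\begin{rk}
For the $p$-SOS model, the hypothesis of Lemma~\ref{lem:energy} is the more general
mixed sparsity condition of \cite[Section 3.1]{CKL}, so that version of
Theorem~\ref{thm:sos} is covered too. Condition \eqref{eq:eps} allows $\eps$ of
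order $d^{-1}$, whereas the contour count in \cite{CKL} requires order $d^{-2}$.
We do not obtain the series for the logarithm of the partition function, which is
a tool in \cite{CKL} and not part of the theorems.
\end{rk}

\section{Application to systems with local disorder}\label{sec:disorder}

Add to $H$ the single-site terms $\sum_v\Psi_v(\omega_v)$, where the functions
$\Psi_v:\Omega_0\to\R$ satisfy
\begin{equation}\label{eq:psi}
 |\Psi_v(x)-\Psi_v(y)|\le\delta\,\ell(x-y)\qquad\text{for all }v,x,y .
\end{equation}
This includes both perturbations studied in \cite[Section 5]{CKL}: potentials of
oscillation at most $\delta$, and, for $p\ge1$, fields $\Psi_v(x)=\eta_vx$ with
$\sup_v|\eta_v|\le\delta$.

\begin{thm}
Let $c$ be as in Theorem~\ref{thm:sos} or Theorem~\ref{thm:finite}, and assume
\eqref{eq:psi} with $\delta<c$. Then that theorem holds for the perturbed model,
with $c-\delta$ in place of $c$ in the concentration bound and in the choice of
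$\beta_0$.
\end{thm}

\begin{proof}
The new terms change $H(\omega^0+k)-H(\omega^0)$ by at most $\delta\|k\|$, so
$\omega^0$ is $(c-\delta)$-stable for the perturbed model.

When $\Omega_0=\Z$ we must also check that the kernels are defined. Fix $\Lambda$
and $\tau$, and let $k$ be supported in $\Lambda$. For fixed $t$ we have
$|j+t|^p=|j|^p+o(|j|^p)$ as $|j|\to\infty$. Replacing the boundary condition
$\omega^0$ by $\tau$ therefore changes the energy of $(\omega^0+k)_\Lambda$ by
$o(\|k\|)$ as $\|k\|\to\infty$. This energy is thus at least
$\frac12(c-\delta)\|k\|$ minus a constant, and the partition function is finite.

Apart from stability, Section~\ref{sec:states} uses only that the kernels are
consistent and depend on the boundary condition through $\tau_{\partial\Lambda}$.
Single-site terms preserve both properties, so the proof applies unchanged.
\end{proof}

\end{document}
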